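\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem (A)}
\newtheorem*{thmB}{Theorem (B)}
\newtheorem*{thmC}{Theorem (C)}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}

\title[Hilbert-Kunz density functions of quadrics]
{A short computation of the Hilbert-Kunz density functions of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert-Kunz multiplicity, density function, quadric, Ulrich module}

\begin{document}

\begin{abstract}
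Trivedi proved that, in large enough characteristic, the Hilbert-Kunz density
function of a quadric is piecewise polynomial off a set of measure zero. She
deduced bounds, rationality and eventual monotonicity for the Hilbert-Kunz
multiplicity as a function of the characteristic. We give a short proof of
these results which works in every odd characteristic. It gives a closed
formula for the density function, and the exceptional set turns out to be a
single point.

The proof rests on a first order recursion for one Hilbert series, which we
obtain by graded linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a standard graded ring of dimension $n+1\geq 2$ over a perfect
field $k$ of characteristic $p>0$, and let $q$ run over the powers of $p$. The
Hilbert-Kunz (HK) multiplicity of Monsky [M] and the HK density function of
Trivedi [T1] are
$$e_{HK}(R)=\lim_{q\to\infty}\frac{\ell(R/\m^{[q]})}{q^{n+1}},\qquad
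f_R(x)=\lim_{q\to\infty}\frac{\ell(R/\m^{[q]})_{\lfloor xq\rfloor}}{q^{n}}.$$
By Theorem~1.1 of [T1], the second limit is uniform in $x$, and $f_R$ is a
continuous function with compact support and integral $e_{HK}(R)$.

For odd $p$, the least HK multiplicity of an unmixed singular ring is expected
to be that of the quadric
$$R_{p,n+1}=k[x_0,\ldots,x_{n+1}]/(x_0^2+\cdots+x_{n+1}^2).$$
From now on $n\geq 3$. Write $\sec x+\tan x=\sum_{j\geq 0}m_jx^j$, so that all
$m_j>0$. Gessel and Monsky [GM] found that $e_{HK}(R_{p,n+1})\to 1+m_{n+1}$ as
$p\to\infty$. There are two conjectures on how this limit is approached.

\vspace{5pt}

\noindent{\bf Conjecture}~(1) (Watanabe-Yoshida, part of Conjecture~4.2 in
[WY]).\quad{\em One has $e_{HK}(R_{p,n+1})\geq 1+m_{n+1}$.}

\vspace{5pt}

\noindent{\bf Conjecture}~(2) (Yoshida [Y]).\quad{\em The number
$e_{HK}(R_{p,n+1})$ decreases as $p$ grows.}

\vspace{5pt}

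In [T2] Trivedi proved the first for $p>n-2$ and the second for $p\gg0$. Both
were consequences of her description of $f_{R_{p,n+1}}$. For $p>n-2$, it is
independent of $p$ outside a ``difficult range'' of length $(n-2)/p$. For
$p\geq 3n-4$ (or $p\geq (3n-4)/2$ if $n$ is even), this range is covered, up to
measure zero, by intervals on which the function is a polynomial. The
polynomials are given by products of matrices, which come from Achinger's
results [A] on Frobenius direct images of line bundles and spinor bundles.

Both conjectures are now known for all odd $p$. Meng proved Conjecture~(1) in
[Me1] by analytic methods. He proved Conjecture~(2) in [Me2], using the Green
ring of $\Z/p^e$, estimates for trigonometric sums, and computations in low
dimension. Pak, Shapiro, Smirnov and Yoshida [PSSY] started from the algorithm
of Han and Monsky [HM] and expressed $e_{HK}(R_{p,n+1})$ through Ehrhart
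polynomials, hence as a rational function of $p$. Kahane [Ka] deduced
Conjecture~(1) from their formula. An appendix to [PSSY], building on work of
Cox-Steib and Redner, gives another proof of Conjecture~(2).

The purpose of this paper is to obtain the density function, and with it the
results on the multiplicity, by one elementary argument. Let $p=2a+1$ and
$x_+=\max(x,0)$. Define integers $z_j$, $\alpha_j$ and $\beta_j$ by
$$\sum_{j\geq0}z_jt^j=\frac{(1-t)^{n+1}}{1+t},\qquad
\sum_{j\in\Z}\alpha_jt^j=\Bigl(\frac{1-t^p}{1-t}\Bigr)^{n+1},\qquad
\beta_j=\sum_{r\in\Z}(-1)^r\alpha_{na+j+rp},$$
and define two functions, both independent of $p$, by
$$Z(x)=\frac{2}{n!}\sum_{j\geq0}z_j(x-j)_+^n,\qquad
f^\infty(x)=\begin{cases}Z(x)&\mbox{if }x\leq \frac n2+1,\\
Z(n-x)&\mbox{if }x>\frac n2+1.\end{cases}$$

\begin{mainthm}
For every $n\geq3$ and every odd prime $p$,
$$f_{R_{p,n+1}}(x)=f^\infty(x)+\Theta\bigl(|x-\tfrac n2-1|\bigr),$$
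where
\begin{equation}\label{theta}
\Theta(y)=\sum_{i\geq1}\frac{\beta_0^{\,i-1}}{p^{ni}}
\sum_{1\leq j<n/2}(\beta_{j-1}+\beta_j)\,Z\bigl(\tfrac n2-j-p^iy\bigr).
\end{equation}
Each $\beta_j$ in this formula is a polynomial in $p$ of degree at most $n-1$,
with rational coefficients depending only on $n$ and $j$. Moreover:
\begin{enumerate}
\item outside any open interval containing $\frac n2+1$, the function
$f_{R_{p,n+1}}$ is piecewise polynomial, with finitely many pieces, all in
$\Q[x]$;
\item $\Theta(y)=0$ for $y\geq\frac{n-2}{2p}$, and $0\leq\Theta\leq2$ if
$2p\geq n-2$;
\item $f_{R_{p,n+1}}\to f^\infty$ uniformly as $p\to\infty$.
\end{enumerate}
\end{mainthm}

Parts (2) and (3) give the first formulation of the density function in [T2].
Formula (\ref{theta}) takes the place of the matrix products in the second
formulation. By (1), the exceptional set of measure zero can be taken to be one
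point.

The next three results contain Theorems (A), (B) and (C) of [T2]. In each of
them $n\geq3$ and $p$ is any odd prime.

\begin{thmA}
$1+m_{n+1}<e_{HK}(R_{p,n+1})<1+m_{n+1}+1/p^2$.
\end{thmA}

\begin{thmB}
Define $\kappa_r\in\Q[x]$, of degree $r$, by the identity of formal power series
in $\theta$
\begin{equation}\label{kappa}
\sec x\theta+\tan x\theta=\cos\theta\sum_{r\geq0}\kappa_r(x)\sin^r\theta.
\end{equation}
Then
$$e_{HK}(R_{p,n+1})=2-\frac{p^{n+1}-\kappa_{n+1}(p)}{p^{n+1}-\kappa_{n-1}(p)}.$$
In particular $e_{HK}(R_{p,n+1})-1-m_{n+1}$ is a quotient of two polynomials in
$1/p$ of degree at most $n+1$, with rational coefficients depending only on $n$.
\end{thmB}

\begin{thmC}
For fixed $n$, the number $e_{HK}(R_{p,n+1})$ strictly decreases with $p$.
\end{thmC}

\subsection*{The method}
We study multiplication by $x_0^q$ on $R_{p,n+1}/(x_1^q,\ldots,x_{n+1}^q)$, a map
of square zero. For $q=p$ its homology lies in $p$ consecutive degrees, so its
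graded rank is found by division with remainder by $1+t^p$. The same holds for
Ulrich modules. The main observation is that the two answers, suitably
normalized, differ by a {\em single monomial}. This gives a scalar recursion
from $q$ to $pq$ (Proposition~\ref{rec}). Rescaling the degrees in the recursion
gives the Main Theorem, and putting $t=1$ gives Theorem~(B).

We need no sheaf cohomology, no Ehrhart theory and no multiplication rules for
the Han-Monsky ring beyond blocks of size $p$. There is no division into cases
by parity or size. Apart from the existence theorem of [T1] stated above, we
quote only textbook facts: the graded Krull-Schmidt theorem, duality for
Artinian complete intersections, and Newton's inequalities.

\subsection*{Relation to earlier work}
The three lemmas of Section~2 are known in substance, and we include short
proofs. Lemma~\ref{split} is due to Buchweitz, Eisenbud and Herzog [BEH]; we
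prove it by Kn\"orrer's doubling construction [Kn]. Lemma~\ref{strings} is a
form of Langer's Proposition~3.1 in [L]; we prove it by the simplest case of the
modular Clebsch-Gordan rule (see [HM]). Lemma~\ref{window}, and the idea of
using the image and the homology of $x_0^q$, come from [L] and [A].

Ungraded counterparts of our recursion are in [HM] and [Me2]. Formulas equivalent
to Theorem~(B) are in [PSSY] and [Me2]. The power sums of Section~4 occur in
[Me2], and closely related arcsine expansions occur in [Ka]. Theorem~(C) is
proved by the classical monotone likelihood ratio argument. We have not compared
this step with the appendix of [PSSY], and we claim no priority for it. As far
as we know, the graded recursion and formula (\ref{theta}) are new.

\begin{notations}
We put $d=n+1$, $R=R_{p,d}$, $S=k[x_1,\ldots,x_d]$,
$\n=(x_1,\ldots,x_d)\subset S$ and $g=x_1^2+\cdots+x_d^2$. Thus $R=S\oplus Sx_0$
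with $x_0^2=-g$. We write $[q]=1+t+\cdots+t^{q-1}$, and we allow $q=1$. All
modules are graded and finitely generated.
\end{notations}

\section{Preliminaries}

A maximal Cohen-Macaulay (MCM) $R$-module is a free $S$-module $M$ together with
an endomorphism $X$ of degree one, the action of $x_0$, such that $X^2=-g$. We
call $M$ {\em Ulrich} if it has an $S$-basis concentrated in one degree. So $M$
is a direct sum of Ulrich modules exactly when, in some homogeneous basis, all
entries of $X$ are linear forms.

\begin{lemma}\label{split}
Every MCM module is a direct sum of shifts of $R$ and of Ulrich modules.
\end{lemma}

\begin{proof}
Suppose $XM\not\subset\n M$. Choose a homogeneous $v\in M$ and a homogeneous
$S$-linear map $\lambda:M\to S$ with $\lambda(Xv)=1$. Then $\lambda(v)=0$, as it
has degree $-1$. The map $M\to R$, $u\mapsto\lambda(Xu)+x_0\lambda(u)$, is
$R$-linear and sends $v$ to $1$. Hence a shift of $R$ splits off.

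We may therefore assume $X\equiv0$ modulo $\n$. We show by induction on $d\geq0$
that $M$ is then a sum of Ulrich modules. For $d=0$ we have $X=0$. For $d>0$ fix
a homogeneous basis and write $X=X'+x_dY$, where the matrix $X'$ does not
involve $x_d$. Then
\begin{equation}\label{xy}
X'^2=-(x_1^2+\cdots+x_{d-1}^2),\qquad X'Y+YX'+x_dY^2=-x_d.
\end{equation}
It follows that the matrix
$X^\#=\left(\begin{smallmatrix}X'&x_d\\-x_d&-X'\end{smallmatrix}\right)$ defines
an MCM module $M^\#$, and that
$$X^\#\begin{pmatrix}1\\Y\end{pmatrix}=\begin{pmatrix}1\\Y\end{pmatrix}X,\qquad
\begin{pmatrix}1&-Y\end{pmatrix}X^\#=X\begin{pmatrix}1&-Y\end{pmatrix}.$$
This gives $R$-linear maps $M\to M^\#\to M$ of degree zero with composite
$1-Y^2$. Setting $x_1=\cdots=x_{d-1}=0$ kills $X'$, so (\ref{xy}) gives
$Y^2\equiv-1$ modulo $\n$. As $p\neq2$, the composite is invertible, and $M$ is
a direct summand of $M^\#$.

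By induction, a homogeneous change of basis makes $X'$, and hence $X^\#$, a
matrix of linear forms. So $M^\#$ is a sum of Ulrich modules. A summand of an
Ulrich module is Ulrich, and the Krull-Schmidt theorem finishes the proof.
\end{proof}

Let $T$ be an operator of positive degree on a finite dimensional graded vector
space. The space is a direct sum of graded Jordan blocks, which we call
{\em $T$-strings}. A string of {\em length} $l$ has a homogeneous basis
$v,Tv,\ldots,T^{l-1}v$ with $T^lv=0$. Its {\em centre} is the mean of the degrees
of these vectors. By the Krull-Schmidt theorem, the lengths and centres do not
depend on the decomposition.

\begin{lemma}\label{strings}
Every $g$-string of $A=S/\n^{[p]}$ has length at most $p$, and those of length
less than $p$ have centre $da$.
\end{lemma}

\begin{proof}
Let $\deg T=2$, let $V_l$ be the string of length $l$ and centre $0$, and let
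$T$ act on tensor products as $T\otimes1+1\otimes T$. Call a $k[T]$-module
{\em balanced} if it is a direct sum of modules $V_l$ with $l<p$ and of shifts
of $V_p$. Direct summands of balanced modules are balanced.

Up to a shift, $V_2\otimes V_l$ is $k[u,v]/(u^2,v^l)$ with $T=u+v$. It has at
most two strings, because the cokernel of $T$ has dimension at most two. Also
$T^l=luv^{l-1}$. If $l=p$, then $T^p=0$, so there are two strings of length $p$.
If $l<p$, then $1$ generates a string of length $l+1$, and comparing degrees
gives $V_2\otimes V_l\cong V_{l+1}\oplus V_{l-1}$.

Thus tensoring with $V_2$ preserves balanced modules. So does tensoring with
$V_l$ for $1\leq l\leq p$, since $V_l$ is a summand of $V_2^{\otimes(l-1)}$.
Finally $k[x]/(x^p)$, with $T=x^2$ and with degrees lowered by $a$, is
$V_{a+1}\oplus V_a$. Its $d$-th tensor power is $A$ with degrees lowered by $da$.
\end{proof}

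\begin{defn}
Let $M$ be an MCM module. Since $x_0^{2q}=-g^q\in\n^{[q]}$, multiplication by
$x_0^q$ on $M/\n^{[q]}M$ has square zero. Let $t^q\nu_q^M(t)$ be the Hilbert
series of its image, and let $\mu_q^M(t)$ be that of its homology (kernel modulo
image). Let $h^M(t)$ be the Hilbert series of $M/\n M$. Since $M$ is $S$-free,
\begin{equation}\label{euler}
h^M\,[q]^d=(1+t^q)\,\nu_q^M+\mu_q^M.
\end{equation}
We write $\nu_q=\nu_q^R$ and $\mu_q=\mu_q^R$. Note that $h^R=1+t$ and $\nu_1=1$.
\end{defn}

\begin{lemma}\label{window}
The exponents occurring in $\mu_p$ lie in $[na+1,\,na+p-1]$. If $U$ is an Ulrich
module generated in degree $0$, those occurring in $\mu_p^U$ lie in
$[na,\,na+p-1]$.
\end{lemma}

\begin{proof}
On an $x_0$-string of length $L\leq2p$, the homology of $x_0^p$ occupies
$\min(L,2p-L)$ consecutive degrees, placed symmetrically about the centre of the
string. So only strings with $L<2p$ contribute.

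A $g$-string $V$ of $A$ gives the $x_0$-string $V\oplus Vx_0$, of twice the
length, in $R/\n^{[p]}R=A\oplus Ax_0$. By Lemma~\ref{strings} the contributing
strings have centre $da+\frac12$. As $L$ is even, each contributes in at most
$2a$ degrees. These lie in $[da-a+1,\,da+a]=[na+1,\,na+p-1]$.

As an $S$-module, $U/\n^{[p]}U$ is a sum of copies of $A$. An $x_0$-string of
length $L<2p$ in it splits into $g$-strings of lengths $\lceil L/2\rceil$ and
$\lfloor L/2\rfloor$. If $L$ were even, both would have length less than $p$ and
their centres would differ, contrary to Lemma~\ref{strings}. So $L$ is odd. Then
one of the two has length between $1$ and $p-1$, and it has the same centre as
the $x_0$-string. This centre is therefore $da$, and the homology lies in
$[da-a,\,da+a]=[na,\,na+p-1]$.
\end{proof}

\section{A recursion for the series $\nu_q$}

Any $p$ consecutive powers of $t$ form a basis of $\Z[t]/(1+t^p)$. By the
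definition of the $\beta_j$, reducing $[p]^d$ to the exponents
$na,\ldots,na+p-1$ gives
\begin{equation}\label{division}
[p]^d=(1+t^p)\,G+W,\qquad\mbox{where}\quad
W=\sum_{j=0}^{p-1}\beta_jt^{na+j}\quad\mbox{and}\quad G\in\Z[t].
\end{equation}

\begin{prop}\label{rec}
For every power $q\geq1$ of $p$,
\begin{equation}\label{nurec}
\nu_{pq}(t)=(1+t)\,[q]^d\,G(t^q)+\beta_0\,t^{naq}\,\nu_q(t).
\end{equation}
\end{prop}

\begin{proof}
We claim that every MCM module $M$ satisfies
\begin{equation}\label{universal}
\nu_p^M=h^MG+\beta_0\,t^{na}\,\nu_1^M.
\end{equation}
Both sides respect direct sums and shifts, so by Lemma~\ref{split} there are two
cases to check.

Let $M$ be Ulrich and generated in degree $0$. Then $h^M$ is a constant and
$\nu_1^M=0$. By Lemma~\ref{window} and the uniqueness of the remainder,
(\ref{euler}) and (\ref{division}) give $\mu_p^M=h^MW$ and $\nu_p^M=h^MG$.

Let $M=R$. Then (\ref{euler}) and (\ref{division}) give
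$$(1+t^p)\bigl(\nu_p-(1+t)G\bigr)=(1+t)W-\mu_p.$$
By Lemma~\ref{window}, the exponents on the right lie in $[na,\,na+p]$, and the
coefficient of $t^{na}$ is $\beta_0$. Comparing lowest and highest terms forces
$\nu_p-(1+t)G=\beta_0t^{na}$. This proves the claim.

For $0\leq i<q$ let $M_i=\bigoplus_jR_{i+jq}$, with $R_{i+jq}$ in degree $j$ and
with each variable acting by its $q$-th power. These are MCM $R$-modules, because
$\sum x_l^{2q}=0$ in $R$ and $R$ has a monomial basis over
$k[x_1^q,\ldots,x_d^q]$. Directly from the definitions,
$$\sum_it^i\nu_p^{M_i}(t^q)=\nu_{pq}(t),\qquad
\sum_it^i\nu_1^{M_i}(t^q)=\nu_q(t),\qquad
\sum_it^ih^{M_i}(t^q)=(1+t)[q]^d.$$
So (\ref{nurec}) follows from (\ref{universal}) for the modules $M_i$.
\end{proof}

\section{Polynomial expressions for the numbers $\beta_j$}

Define polynomials $P_r(x)=\sum_j\gamma_{r,j}x^j$ by
$e^{x\theta}=\cos\theta\sum_{r\geq0}P_r(x)\sin^r\theta$. Differentiate twice in
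$\theta$, using
$$(\cos\theta\sin^r\theta)''=r(r-1)\cos\theta\sin^{r-2}\theta
-(r+1)^2\cos\theta\sin^r\theta.$$
This gives
\begin{equation}\label{P}
P_0=1,\qquad P_1=x,\qquad r(r-1)P_r=\bigl(x^2+(r-1)^2\bigr)P_{r-2}.
\end{equation}
Hence $\gamma_{r,j}>0$ if $0\leq j\leq r$ and $j\equiv r\pmod 2$, all other
$\gamma_{r,j}$ vanish, and $\gamma_{r,r}=1/r!$. The linear map
$x^j\mapsto j!\,m_jx^j$ takes $e^{x\theta}$ to $\sec x\theta+\tan x\theta$.
Therefore the polynomials in (\ref{kappa}) satisfy
\begin{equation}\label{kappacoef}
\kappa_r(x)=\sum_jj!\,m_j\,\gamma_{r,j}\,x^j,\qquad \kappa_r(1)=1,
\end{equation}
where the second equality holds because
$\sec\theta+\tan\theta=\cos\theta/(1-\sin\theta)$. In particular $\kappa_r$ has
leading term $m_rx^r$, and $0<\kappa_r(p)\leq p^r$.

\begin{lemma}\label{beta}
We have $W(1)=\kappa_d(p)$ and $\beta_0=\kappa_{d-2}(p)$. For $0\leq j<n/2$, the
number $\beta_j$ is a linear combination of
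$\kappa_0(p),\ldots,\kappa_{n-1}(p)$ with integer coefficients independent
of~$p$.
\end{lemma}

\begin{proof}
Let $\zeta$ run over the complex roots of $\zeta^p=-1$, and put $\eta=\zeta^a$.
Then $\zeta=-\eta^{-2}$, so $\eta$ runs over the roots of $\eta^p=(-1)^a$. Put
$$w=\sum_{i=-a}^a\zeta^i=\frac{2}{\eta(1-\zeta)}=\frac{2}{\eta+\eta^{-1}}.$$
We first compute the power sums of the numbers $w$. For $u\neq 0$ we have
$$\prod_\zeta(u+u^{-1}-\eta-\eta^{-1})=u^{-p}\bigl(u^p-(-1)^a\bigr)^2
=u^p+u^{-p}-2(-1)^a.$$
Substitute $u=e^{\sqrt{-1}\,(\pi/2-\theta)}$, so that $u+u^{-1}=2\sin\theta$ and
$u^p+u^{-p}=2(-1)^a\sin p\theta$. Dividing by the value at $\theta=0$ gives
$\prod_\zeta(1-w\sin\theta)=1-\sin p\theta$. Logarithmic differentiation yields
$$\frac1p\sum_\zeta\frac{w\cos\theta}{1-w\sin\theta}=\sec p\theta+\tan p\theta.$$
By (\ref{kappa}) this says that
\begin{equation}\label{power}
\frac1p\sum_\zeta w^{r+1}=\kappa_r(p)\qquad\mbox{for all }r\geq0.
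\end{equation}

The mean of $\zeta^i$ is $(-1)^{i/p}$ if $p\mid i$, and is $0$ otherwise. The
value of $[p]$ at $\zeta$ is $\eta w$. Hence
$$\beta_j=\frac1p\sum_\zeta\zeta^{-na-j}(\eta w)^d
=\frac1p\sum_\zeta\zeta^{a-j}w^d.$$
Summing over $0\leq j<p$ gives $W(1)=\frac1p\sum_\zeta w^{d+1}=\kappa_d(p)$.
Next, $\zeta^{a-j}=(-1)^j\eta^{2j+1}$, and $\zeta\mapsto\zeta^{-1}$ inverts
$\eta$ and fixes $w$. So for $j\geq0$
\begin{equation}\label{cheb}
\beta_j=\frac{(-1)^j}{p}\sum_\zeta T_{2j+1}(1/w)\,w^d,
\end{equation}
where $T_{2j+1}\in\Z[x]$ is the Chebyshev polynomial, an odd polynomial of
degree $2j+1$. If $2j+1\leq n$, only the powers $w,\ldots,w^n$ occur, and
(\ref{power}) applies. Since $T_1(x)=x$, we get $\beta_0=\kappa_{d-2}(p)$.
\end{proof}

\section{The HK density function $f_{R_{p,n+1}}$}

\begin{proof}[Proof of the Main Theorem]
Consider the power series
$$Z_q=\frac{(1+t)[q]^d}{1+t^q}=\frac{1+t}{(1-t)^d}\sum_{j\geq0}z_jt^{jq},
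\qquad E_q=Z_q-\nu_q=\frac{\mu_q}{1+t^q}.$$
We have $Z_{pq}=Z_q\cdot Z_p(t^q)$. Since $\nu_p=(1+t)G+\beta_0t^{na}$, the
recursion (\ref{nurec}) reads $\nu_{pq}=Z_q\cdot\nu_p(t^q)-\beta_0t^{naq}E_q$.
Subtracting, we get
\begin{equation}\label{Erec}
E_{pq}=Z_q\cdot E_p(t^q)+\beta_0t^{naq}E_q.
\end{equation}
Put $c_j=\beta_{j-1}+\beta_j$, so that $c_{j+p}=-c_j$. By (\ref{euler}) and
Lemma~\ref{window}, $\mu_p$ is the reduction of $(1+t)[p]^d$ modulo $1+t^p$ to
the exponents $na+1,\ldots,na+p$. Hence
\begin{equation}\label{Ep}
\mu_p=\sum_{j=1}^pc_jt^{na+j},\qquad E_p=\sum_{j\geq1}c_jt^{na+j}.
\end{equation}

Let $H_q$ be the Hilbert series of $R/\m^{[q]}$, which is the cokernel of $x_0^q$
on $R/\n^{[q]}R$. The latter ring is an Artinian complete intersection with
socle degree $d(q-1)+1$, so this cokernel is dual to the kernel. The Hilbert
series of the cokernel and of the kernel are $(1+t^q)Z_q-t^q\nu_q$ and
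$(1+t^q)Z_q-\nu_q$. Therefore
\begin{equation}\label{H}
H_q(t)=Z_q+t^qE_q,\qquad t^{d(q-1)+1}H_q(1/t)=t^qZ_q+E_q.
\end{equation}

Now let $q\to\infty$. Say that a family of series $F_q$ has {\em density}
$F:\R\to\R$ if, whenever $j_q/q\to x$, the coefficient of $t^{j_q}$ in $F_q$,
divided by $q^n$, tends to $F(x)$. By the theorem of [T1] quoted in the
introduction, $H_q$ has density $f=f_R$, extended by zero to $x<0$. The
coefficient of $t^j$ in $(1+t)/(1-t)^d$ is $2j^n/n!+O(j^{n-1})$, so $Z_q$ has
density $Z$. By (\ref{H}), $E_q$ has a continuous density $E$, which vanishes
for $x<0$, and
$$f(x+1)=Z(x+1)+E(x),\qquad f(d-x)=Z(x-1)+E(x).$$
For $y\geq0$ define $\Theta(y)=E(\frac n2-y)$; this is a bounded function. Taking
$x=\frac n2-y$ above gives
$f(\frac n2+1\pm y)=f^\infty(\frac n2+1\pm y)+\Theta(y)$.

Comparing the coefficients of $t^{\lfloor xpq\rfloor}$ in (\ref{Erec}), and using
(\ref{Ep}), we find
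$$p^nE(x)=\sum_{j\geq1}c_jZ(px-na-j)+\beta_0E(px-na).$$
The map $x\mapsto px-na$ fixes $\frac n2$, and $Z$ vanishes on $(-\infty,0]$.
So for $y\geq0$
$$p^n\,\Theta(y)=\sum_{1\leq j<n/2}c_jZ\bigl(\tfrac n2-j-py\bigr)
+\beta_0\,\Theta(py).$$
By Lemma~\ref{beta}, $0<\beta_0\leq p^{n-1}$. Since $\Theta$ is bounded,
iterating this equation gives (\ref{theta}). The assertion on the $\beta_j$ is
also contained in Lemma~\ref{beta}.

The $i$-th term of (\ref{theta}) is piecewise polynomial over $\Q$, with finitely
many pieces, and it vanishes for $y\geq(n-2)/(2p^i)$. This proves (1) and the
first half of (2).

The coefficients of $\mu_q=(1+t^q)E_q$ are nonnegative. By (\ref{euler}) they
are at most those of $(1+t)[q]^d$, hence at most $2q^n$. So
$0\leq\Theta(y)+\Theta(y+1)\leq2$. If $2p\geq n-2$, then $\Theta(y+1)=0$, which
completes (2).

Finally, the $c_j$ in (\ref{theta}) are $O(p^{n-1})$ and $\beta_0/p^n\leq1/p$.
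Hence $\sup|\Theta|=O(1/p)$, which is (3).
\end{proof}

\begin{rmk}
By (2), $f(x)=f(n-x)$ for $x\leq\frac{n-2}{2}(1-\frac1p)$. In particular the
support of $f$ ends exactly at $n$. These are the statements on symmetry and
support in [T2].
\end{rmk}

\section{Applications}

\begin{proof}[Proof of Theorem (B)]
Put $s_q=\nu_q(1)/q^d$, so that $\ell(R/\m^{[q]})=(2-s_q)q^d$. By
(\ref{division}) and Lemma~\ref{beta}, $2G(1)=p^d-\kappa_d(p)$. So (\ref{nurec})
at $t=1$ reads
$$p^ds_{pq}=p^d-\kappa_d(p)+\kappa_{d-2}(p)\,s_q.$$
Since $0<\kappa_{d-2}(p)<p^d$, the sequence $s_q$ converges to
$$s(p)=\frac{p^d-\kappa_d(p)}{p^d-\kappa_{d-2}(p)},$$
and $e_{HK}(R)=2-s(p)$.
\end{proof}

\begin{proof}[Proof of Theorem (C)]
We show that $s(p)$ strictly increases. Let $J$ be the set of integers
$0\leq j\leq d-2$ with $j\equiv d\pmod2$. It has at least two elements, as
$d\geq4$. By (\ref{kappacoef}),
\begin{equation}\label{diff}
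1-\frac{\kappa_r(p)}{p^d}=\sum_{j\in J}j!\,m_j\,\gamma_{r,j}\,(1-p^{j-d})
\qquad\mbox{for }r=d\mbox{ and }r=d-2.
\end{equation}
Hence $s(p)$ is the weighted mean of the numbers
$\rho_j=\gamma_{d,j}/\gamma_{d-2,j}$, for $j\in J$, with the positive weights
$\omega_j(p)=j!\,m_j\,\gamma_{d-2,j}\,(1-p^{j-d})$. By (\ref{P}),
$$d(d-1)\rho_j=(d-1)^2+\frac{\gamma_{d-2,j-2}}{\gamma_{d-2,j}}.$$
Also by (\ref{P}), $P_{d-2}$ is $1$ or $x$ times a polynomial in $x^2$ whose roots
are all real and negative. By Newton's inequalities the coefficients of such a
polynomial are strictly log-concave. So $\rho_j$ strictly increases with
$j\in J$.

For $j<l$ in $J$, the ratio $\omega_j(p)/\omega_l(p)$ is a positive constant
times
$$\frac{1-p^{j-d}}{1-p^{l-d}}
=1+\frac{1+p^{-1}+\cdots+p^{-(l-j-1)}}{p+p^2+\cdots+p^{d-l}},$$
which strictly decreases with $p$. For $p<p'$, the difference $s(p')-s(p)$ is a
positive multiple of
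$$\sum_{j<l}(\rho_l-\rho_j)
\bigl(\omega_j(p)\,\omega_l(p')-\omega_l(p)\,\omega_j(p')\bigr),$$
and every term of this nonempty sum is positive.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
The leading term of $\kappa_d$ is $m_dx^d$, so $s(p)\to1-m_d$ as $p\to\infty$.
This recovers the limit of [GM]. By Theorem~(C) we have $s(p)<1-m_d$, which is
the lower bound. By (\ref{diff}) and (\ref{kappacoef}),
$$s(p)\geq1-\frac{\kappa_d(p)}{p^d}
\geq(1-p^{-2})\sum_{j\in J}j!\,m_j\,\gamma_{d,j}
=(1-p^{-2})(1-m_d)>1-m_d-p^{-2},$$
which is the upper bound.
\end{proof}

\section{The example $R_{p,4}$}

Let $n=3$. Then
$$f^\infty(x)=\begin{cases}
\frac13\bigl(x_+^3-5(x-1)_+^3+11(x-2)_+^3\bigr)&\mbox{if }x\leq\frac52,\\[2pt]
\frac13(3-x)_+^3&\mbox{if }x>\frac52.\end{cases}$$
We have $\kappa_0=1$, $\kappa_2=(x^2+1)/2$ and $\kappa_4=(5x^4+10x^2+9)/24$. By
(\ref{cheb}), $\beta_0=(p^2+1)/2$ and $\beta_1=3\beta_0-4$. Hence
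$$f_{R_{p,4}}(x)=f^\infty(x)+\frac{2(p^2-1)}{3}\sum_{i\geq1}
\Bigl(\frac{p^2+1}{2}\Bigr)^{i-1}
\Bigl(\frac1{2p^i}-\Bigl|x-\frac52\Bigr|\Bigr)_+^3.$$
This is the formula of Section~9 of [T2], with its constants evaluated. Its
integral is
$$\frac{29}{24}+\frac{1}{24(2p^2+1)}=\frac{29p^2+15}{24p^2+12},$$
in agreement with Theorem~(B) and with the value recorded in [PSSY].

\begin{thebibliography}{PSSY}

\bibitem[A]{A} P. Achinger, {\em Frobenius push-forwards on quadrics},
Comm. Algebra 40 (2012); arXiv:1005.0594.

\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog,
{\em Cohen-Macaulay modules on quadrics}, Lecture Notes in Math. 1273,
Springer, 1987, 58--116.

\bibitem[GM]{GM} I. Gessel and P. Monsky, {\em The limit as $p\to\infty$ of the
Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.

\bibitem[HM]{HM} C. Han and P. Monsky, {\em Some surprising Hilbert-Kunz
functions}, Math. Z. 214 (1993), 119--135.

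\bibitem[Ka]{Ka} Y. Kahane, {\em A proof of a conjecture of Watanabe--Yoshida via
Ehrhart theory}, arXiv:2512.20442.

\bibitem[Kn]{Kn} H. Kn\"orrer, {\em Cohen-Macaulay modules on hypersurface
singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem[L]{L} A. Langer, {\em D-affinity and Frobenius morphism on quadrics},
Int. Math. Res. Not. (2008).

\bibitem[M]{M} P. Monsky, {\em The Hilbert-Kunz function}, Math. Ann. 263 (1983),
43--49.

\bibitem[Me1]{Me1} C. Meng, {\em Analysis in Hilbert-Kunz theory}, preprint, 2025.

\bibitem[Me2]{Me2} C. Meng, {\em Hilbert-Kunz multiplicity of quadrics
decreases}, arXiv:2606.04346.

\bibitem[PSSY]{PSSY} I. Pak, B. Shapiro, I. Smirnov and K. Yoshida,
{\em Hilbert-Kunz multiplicity of quadrics via Ehrhart theory},
arXiv:2508.17915.

\bibitem[T1]{T1} V. Trivedi, {\em Hilbert-Kunz density function and Hilbert-Kunz
multiplicity}, Trans. Amer. Math. Soc. 370 (2018), 8403--8428.

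\bibitem[T2]{T2} V. Trivedi, {\em The Hilbert-Kunz density functions of quadric
hypersurfaces}, arXiv:2109.11784.

\bibitem[WY]{WY} K. Watanabe and K. Yoshida, {\em Hilbert-Kunz multiplicity of
three-dimensional local rings}, Nagoya Math. J. 177 (2005), 47--75.

\bibitem[Y]{Y} K. Yoshida, unpublished note, 2019; cited in [T2], [PSSY] and
[Me2].

\end{thebibliography}

\end{document}
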